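\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{ipg}[thm]{}
\numberwithin{equation}{thm}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\lra}{\longrightarrow}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Cont}{\mathcal{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Shift}{\mathsf{\Sigma}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Injective Modules and Projective Dimension of Extensions]
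{Injective Modules and the Projective Dimension of Ring Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $R$ be any commutative ring and $S$ a faithfully flat
  $R$-algebra of projective dimension at most one. We show that an
  $R$-module $N$ is injective if $\Hom_R(S,N)$ is injective and
  $\Ext^1_R(S,N)=0$. No chain condition on $R$ is needed, nor a bound
  on the projective dimension of flat modules, and $S$ need not be
  descendable. This is the first case of a theorem that also covers
  all faithfully flat algebras over rings with such a bound. If there
  are infinitely many measurable cardinals, then descent of
  injectivity fails in projective dimension two.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Flatness and projectivity of modules descend along every faithfully
flat extension of commutative rings. Injectivity does not, and the
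known descent theorems for it place conditions on the base ring. This
paper gives a condition on the extension that works over every base
ring.

Let $R$ be a commutative ring and $S$ a faithfully flat $R$-algebra.
Christensen and K\"oksal \cite{CK} prove that an $R$-module $N$ is
injective if $\Hom_R(S,N)$ is injective and $\Ext_R^{>0}(S,N)=0$,
provided that $R$ is noetherian and all flat $R$-modules have finite
projective dimension. Some proviso is necessary: Dai and Hu
\cite[prop.~4.3]{DH} construct a faithfully flat extension of non-zero
von Neumann regular rings with $\Ext^n_R(S,R)=0$ for all $n\ge0$. We
replace both assumptions on $R$ by one inequality.

\begin{main}
  Let $R$ be any commutative ring and $S$ a faithfully flat
  $R$-algebra such that
  \[
    \pd_R\,(S/R)^{\otimes m}\le m\quad\text{holds for some } m\ge1\,.
  \]
  An $R$-module $N$ is injective if\/ $\Hom_R(S,N)$ is injective over
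  $S$ and $\Ext_R^n(S,N)=0$ holds for $1\le n\le m$.
\end{main}

\noindent
This is part of Theorem~\ref{thm:main}. If all flat $R$-modules have
finite projective dimension, then these dimensions are bounded and the
inequality holds for large $m$; so we obtain the theorem of \cite{CK}
without the noetherian hypothesis. For $m=1$ the inequality just says
$\pd_RS\le1$, and it puts no restriction on $R$. In that case flatness
can be dropped too, as long as $R\to S$ is pure; see
Theorem~\ref{thm:pure}.

One would like to assume only that $\pd_RS$ is finite. Given
infinitely many measurable cardinals, we show in Theorem~\ref{thm:two}
that this is not enough: there is an extension of Boolean rings with
$\pd_RS=2$ and a module $N\ne0$ with $\Ext^n_R(S,N)=0$ for all
$n\ge0$. Thus the bound $\pd_RS\le1$ cannot be raised in ZFC, unless
ZFC refutes the existence of such cardinals. We do not know if an
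example exists without them, nor if the inequality in the Main Theorem
can be relaxed for $m\ge2$. All our other results are proved in ZFC.
\begin{equation*}
  \ast \ \ast \ \ast
\end{equation*}
The closest earlier work is by Christensen and Iyengar. They settle
the noetherian case in \cite[cor.~3.1]{CI}. For other rings they prove
in \cite[thm.~4.3]{CI} that injectivity descends if $\pd_RS\le1$
\emph{and} all flat $R$-modules have finite projective dimension; see
also Shaul \cite[sec.~2]{Sh}. By the Main Theorem either assumption
suffices. Theorem~\ref{thm:fibers} contains both this non-noetherian
result and, for algebras, the noetherian one.

Tensor powers of $S/R$ appear in \cite{CK} and in \cite[lem.~4.1]{CI}.
If the inequality in the Main Theorem is strict, then $S$ is
descendable in the sense of Mathew \cite{Ma}, and descent of
injectivity is a formal consequence of nilpotence. The substance of
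the theorem is the case of equality. Aoki \cite{Ao} and Zelich
\cite{Ze} found faithfully flat algebras that are not descendable, and
Proposition~\ref{prp:nil} shows that this happens already in
projective dimension one. Our substitute for nilpotence is
Lemma~\ref{lem:key}, a statement about infinite systems of linear
equations. The examples are built from products of one-point
compactifications, as are those in \cite{Ao,DH}.

\section{Injective modules}

\noindent
From here on $R$ is a commutative ring and $S$ is an $R$-algebra, not
necessarily commutative; $S$-modules are left modules. Unadorned
tensor products are over $R$. Complexes are graded homologically, and
we write $\Ext^i_R(X,Y)$ for $\HH_{-i}(\RHom_R(X,Y))$.

\begin{ipg}
  \label{basics}
  The functor $\RHom_R(S,-)\colon\D(R)\to\D(S)$ is right adjoint to
  restriction of scalars. The counit
  $\varepsilon_Y\colon\RHom_R(S,Y)\to Y$ is induced by $R\to S$.

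  Assume that $S$ is faithfully flat, and set $C=S/R$ and
  $C^{\otimes0}=R$. The module $C$ is flat, so for $j\ge0$ there are
  exact sequences of flat modules
  \begin{equation}
    \label{eq:seq}
    0\lra C^{\otimes j}\lra S\otimes C^{\otimes j}\lra
    C^{\otimes(j+1)}\lra0\,.
  \end{equation}
  Spliced together, the first $n$ of them define a class
  $\eta^n\in\Ext_R^n(C^{\otimes n},R)$.
\end{ipg}

\begin{ipg}
  \label{systems}
  Let $\partial\colon P\to Q$ be a homomorphism of free $R$-modules
  and $\theta\colon P\to R$ a linear form. For an $R$-module $M$ set
  \[
    \varphi M=\Coker\bigl(\Hom_R(Q,M)\to\Hom_R(P,M)\bigr)\,,
  \]
  and let $\theta_M\colon M\to\varphi M$ send $x$ to the class of
  $p\mapsto\theta(p)x$. The functor $\varphi$ is right exact and
  preserves products, and $\theta_M$ is natural in $M$.

  We say that $\theta$ \emph{factors locally} through $\partial$ if on
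  each finitely generated submodule of $P$ it agrees with
  $\lambda\partial$ for some $\lambda\colon Q\to R$. This is automatic
  if $\partial$ is a pure monomorphism, since a finitely generated
  pure submodule of a free module is a direct summand.
\end{ipg}

The descent theorems all rest on the next lemma. It puts no bound on
the ranks of $P$ and $Q$.

\begin{lem}
  \label{lem:key}
  In the setting of \ref{systems}, assume that $\theta$ factors
  locally through $\partial$. If $\theta_M$ is bijective, then $M=0$.
\end{lem}

\begin{proof}
  Fix a basis of $P$ and write $\theta_j$ for the value of $\theta$ on
  a basis element $j$. For a subset $J$ of the basis, restrict
  $\partial$ and $\theta$ to the span of $J$ to get a functor
  $\varphi_J$ and maps $\theta^J_M\colon M\to\varphi_JM$. Thus one has
  $\varphi_JM=M^J/B_J(M)$, where $B_J(M)$ is the image of
  $\Hom_R(Q,M)$. For $K\subseteq J$ the projection $M^J\to M^K$ maps
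  $B_J(M)$ onto $B_K(M)$.

  As $Q$ is free, $\varphi_J\varphi_JM$ is the module $M^{J\times J}$
  of matrices modulo the sum of two submodules: the matrices with all
  columns in $B_J(M)$, and those with all rows in $B_J(M)$.
  Transposition therefore induces an automorphism of
  $\varphi_J\varphi_JM$. The maps $\varphi_J(\theta^J_M)$ and
  $\theta^J_{\varphi_JM}$ send the class of $(x_j)$ to the classes of
  $(\theta_ix_j)$ and $(\theta_jx_i)$, which are transposes. Hence
  \begin{equation}
    \label{eq:swap}
    \varphi_J(\theta^J_M)\text{ is bijective if and only if }
    \theta^J_{\varphi_JM}\text{ is bijective.}
  \end{equation}

  We prove by induction on the cardinal $|J|$ that every module $M$
  with $\theta_M^J$ bijective is zero. If $J$ is finite, then
  $\theta^J_M=0$ by the assumption on $\theta$, so $M=0$. Let $J$ be
  infinite and $\theta_M^J$ be bijective.

  The first step is to show that $\varphi_KM=0$ holds for every
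  $K\subseteq J$ with $|K|<|J|$. Set $L=M^{J\setminus K}$. There is an
  exact sequence $L\to\varphi_JM\to\varphi_KM\to0$. Upon identifying
  the middle term with $M$ via $\theta^J_M$, it takes the form
  \[
    L\xrightarrow{\ u\ }M\xrightarrow{\ \theta_M^K\ }\varphi_KM\lra0\,.
  \]
  Since $L$ is a product of copies of $M$, the map $\theta^J_L$ is
  bijective, and so $\theta^K_L$ is surjective. Naturality gives
  $\varphi_K(u)\theta^K_L=\theta^K_Mu=0$, whence $\varphi_K(u)=0$. By
  right exactness $\varphi_K(\theta^K_M)$ is bijective, and by
  \eqref{eq:swap} so is $\theta^K_{\varphi_KM}$. The induction
  hypothesis, applied to the module $\varphi_KM$, yields
  $\varphi_KM=0$. In other words, every element of $M^K$ extends to an
  element of $B_J(M)$.

  The second step is to show that $\varphi_J\varphi_JM=0$. Well-order
  $J$ in order type $|J|$ and let $(x_{ij})$ be in $M^{J\times J}$. By
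  recursion on $\alpha\in J$, use the first step to choose a column
  $(y_{i\alpha})_{i\in J}$ in $B_J(M)$, and then a row
  $(z_{\alpha j})_{j\in J}$ in $B_J(M)$, with
  \[
    y_{i\alpha}=x_{i\alpha}-z_{i\alpha}\ \text{ for } i<\alpha
    \qquad\text{and}\qquad
    z_{\alpha j}=x_{\alpha j}-y_{\alpha j}\ \text{ for } j\le\alpha\,.
  \]
  Then $x_{ij}=y_{ij}+z_{ij}$ holds for all $i$ and $j$, so the class
  of $(x_{ij})$ is zero. Finally, one has
  $M\cong\varphi_JM\cong\varphi_J\varphi_JM=0$.
\end{proof}

\begin{ipg}
  \label{setup}
  Let $S$ be faithfully flat, and let $m\ge1$ be such that
  $G=C^{\otimes m}$ has projective dimension at most $m$. By
  Eilenberg's swindle $G$ has a free resolution
  $0\to P_m\to\cdots\to P_0\to0$. As $G$ is flat, the differential
  $\partial\colon P_m\to P_{m-1}$ is a pure monomorphism. Represent
  $\eta^m$ by a form $\theta\colon P_m\to R$. Lemma~\ref{lem:key}
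  applies to these data, and one has $\varphi=\Ext^m_R(G,-)$.

  For an $R$-complex $Y$, composition with $\eta^m$ is a natural map
  \[
    \theta_Y\colon\HH_0(Y)=\Ext_R^0(R,Y)\lra\Ext^m_R(G,Y)\,;
  \]
  for modules it is the map from \ref{systems}. Up to sign, $\theta_Y$
  is the composite of the connecting maps
  \[
    \delta_j\colon\Ext^j_R(C^{\otimes j},Y)\lra
    \Ext_R^{j+1}(C^{\otimes(j+1)},Y)\,,\qquad 0\le j<m\,,
  \]
  that come from \eqref{eq:seq}.
\end{ipg}

In this situation the multiplication on $S$ lets us weaken the
hypothesis in Lemma~\ref{lem:key}.

\begin{lem}
  \label{lem:split}
  In the setting of \ref{setup}, let $M$ be an $R$-module. If
  $\theta_M$ has a left inverse, then $M=0$.
\end{lem}

\begin{proof}
  Consider the triangle
  \[
    \RHom_R(S,M)\xrightarrow{\ \varepsilon_M\ }M
    \xrightarrow{\ \alpha\ }\Shift\RHom_R(C,M)\lra
  \]
  in $\D(R)$. The morphism $\eta^m\colon G\to\Shift^mR$ factors
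  through $\Shift^{m-1}\eta^1$, so the morphism
  $\beta\colon M\to\Shift^m\RHom_R(G,M)$ that it induces factors
  through $\alpha$. The target of $\beta$ has no homology in negative
  degrees, so it maps canonically to its homology in degree $0$, which
  is $\varphi M$. The composite of $\beta$ with this map is
  $\theta_M$. Thus $\alpha$ has a left inverse, and hence
  $\varepsilon_M=0$.

  By adjunction, $\varepsilon_M$ corresponds to the identity of
  $\RHom_R(S,M)$ in $\D(S)$, so this complex is acyclic. It follows
  that $\RHom_R(S\otimes C^{\otimes j},M)$ is acyclic for every $j$.
  The maps $\delta_j$ for $M$ are therefore bijective, so is
  $\theta_M$, and Lemma~\ref{lem:key} yields $M=0$.
\end{proof}

\begin{lem}
  \label{lem:onto}
  In the setting of \ref{setup}, let $Y$ be an $R$-complex with
  \[
    \Ext^i_R(S\otimes C^{\otimes j},Y)=0
    \quad\text{for } 1\le i\le m \text{ and all } j\ge0\,.
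  \]
  The map $\HH_0(\varepsilon_Y)\colon\Ext^0_R(S,Y)\to\HH_0(Y)$ is then
  surjective.
\end{lem}

\begin{proof}
  Set $Y'=\RHom_R(S,Y)$ and let $W$ be the cokernel of
  $\HH_0(Y')\to\HH_0(Y)$. By the assumption, $\delta_0$ induces an
  isomorphism $W\to\Ext^1_R(C,Y)$, and $\delta_1,\dots,\delta_{m-1}$
  are bijective. Thus $\theta_Y$ induces an isomorphism
  $\gamma\colon W\to\Ext^m_R(G,Y)$.

  Let $Y_{\supset0}\subseteq Y$ be the good truncation that retains
  the homology in degrees $\ge0$. Since $\pd_RG\le m$, the map
  $Y_{\supset0}\to\HH_0(Y)$ induces an isomorphism on $\Ext_R^m(G,-)$.
  This gives a map, natural in the complex $Y$,
  \[
    \nu_Y\colon\varphi\HH_0(Y)\cong\Ext^m_R(G,Y_{\supset0})\lra
    \Ext_R^m(G,Y)
  \]
  with $\nu_Y\theta_{\HH_0(Y)}=\theta_Y$. The target of $\nu_{Y'}$ is
  $\Ext^m_R(S\otimes G,Y)=0$, so $\nu_Y$ vanishes on the image of
  $\varphi\HH_0(Y')$. As $\varphi$ is right exact, $\nu_Y$ induces a
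  map $\bar\nu\colon\varphi W\to\Ext^m_R(G,Y)$, and one has
  $\bar\nu\theta_W=\gamma$. Now $\gamma^{-1}\bar\nu$ is a left inverse
  of $\theta_W$, so $W=0$ by Lemma~\ref{lem:split}.
\end{proof}

\begin{thm}
  \label{thm:main}
  Let $R$ be a commutative ring, $S$ a faithfully flat $R$-algebra,
  and $m\ge1$ an integer with $\pd_R\,(S/R)^{\otimes m}\le m$. For an
  $R$-module $N$ these conditions are equivalent.
  \begin{enumerate}
  \item[$(i)$] $N$ is injective.
  \item[$(ii)$] $\Hom_R(S,N)$ is injective over $R$, and
    $\Ext^n_R(S,N)=0$ for $1\le n\le m$.
  \item[$(iii)$] $\Hom_R(S,N)$ is injective over $S$, and
    $\Ext^n_R(S,N)=0$ for $1\le n\le m$.
  \end{enumerate}
\end{thm}

\begin{proof}
  Adjunction shows that $(i)$ implies $(iii)$, and flatness of $S$
  that $(iii)$ implies $(ii)$. Assume $(ii)$ and set $Y=\RHom_R(N,N)$.
  For $1\le i\le m$ and $j\ge0$ one has
  \begin{align*}
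    \Ext^i_R(S\otimes C^{\otimes j},Y)
    &\cong\Ext^i_R(C^{\otimes j}\otimes N,\RHom_R(S,N))\\
    &\cong\Ext^i_R(C^{\otimes j}\otimes N,\Hom_R(S,N))=0\,.
  \end{align*}
  The first isomorphism holds as $C^{\otimes j}$ is flat. The second
  holds because the cone of $\Hom_R(S,N)\to\RHom_R(S,N)$ has homology
  only in degrees below $-m$. By Lemma~\ref{lem:onto}, evaluation at
  $1$ induces a surjection
  \[
    \Hom_R(N,\Hom_R(S,N))\lra\Hom_R(N,N)\,.
  \]
  A preimage of the identity exhibits $N$ as a direct summand of the
  injective $R$-module $\Hom_R(S,N)$.
\end{proof}

Recall that $R\to S$ is \emph{pure} if $M\to S\otimes M$ is injective
for every $R$-module $M$. Faithfully flat algebras are pure, and for
$m=1$ purity is all one needs.

\begin{thm}
  \label{thm:pure}
  Let $R\to S$ be pure with $\pd_RS\le1$. An $R$-module $N$ is
  injective if\/ $\Hom_R(S,N)$ is injective over $S$ and
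  $\Ext^1_R(S,N)=0$.
\end{thm}

\begin{proof}
  Choose an exact sequence
  $0\to P\xrightarrow{\partial}Q\to S/R\to0$ with $P$ and $Q$ free.
  Lift the map $Q\to S/R$ to $g\colon Q\to S$ and set
  $\theta=g\partial\colon P\to R$. By purity, a finite system of
  linear equations over $R$ that is solvable in $S$ is solvable in
  $R$; so $\theta$ factors locally through $\partial$. The map
  $\theta_M$ fits in an exact sequence
  \[
    \Hom_R(S,M)\lra M\xrightarrow{\ \theta_M\ }\Ext^1_R(S/R,M)\lra
    \Ext^1_R(S,M)\,.
  \]
  By Lemma~\ref{lem:key}, a module $M$ with
  $\Hom_R(S,M)=0=\Ext^1_R(S,M)$ is zero.

  Now let $M$ be any $R$-module. Set $Y=\RHom_R(M,N)$ and
  $E=\Hom_R(S,N)$. One has $\RHom_R(S,N)\cong E$ in $\D(S)$, and hence
  \[
    \Ext^i_R(S,Y)\cong\Ext_R^i(M,E)\cong\Hom_S(\Tor^R_i(S,M),E)=0
    \quad\text{for } i\ge2\,.
  \]
  Since $\pd_RS\le1$, there are exact sequences
  \[
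    0\to\Ext^1_R(S,\Ext^{i-1}_R(M,N))\to\Ext^i_R(S,Y)\to
    \Hom_R(S,\Ext^i_R(M,N))\to0\,.
  \]
  For $i=2,3$ they show that $\Hom_R(S,-)$ and $\Ext_R^1(S,-)$ vanish
  on $\Ext^2_R(M,N)$, so that module is zero. Thus $\Ext_R^2(-,N)=0$,
  and the embedding $M\to S\otimes M$ makes $\Ext^1_R(M,N)$ a quotient
  of $\Ext^1_R(S\otimes M,N)\cong\Ext^1_S(S\otimes M,E)=0$.
\end{proof}

\section{Injective dimension}

\noindent
The same method applies to complexes, with no boundedness assumptions.

\begin{ipg}
  \label{id}
  Let $N$ be a complex over a ring $\Lambda$ and $n$ an integer. By
  \cite[2.4.I]{AF}, the injective dimension $\id_\Lambda N$ is at most
  $n$ if and only if $\Ext^i_\Lambda(M,N)=0$ holds for all
  $\Lambda$-modules $M$ and all $i>n$. In particular, it is $-\infty$
  exactly when $N$ is acyclic.
\end{ipg}

\begin{thm}
  \label{thm:id}
  Let $S$ be a faithfully flat $R$-algebra with
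  $\pd_R\,(S/R)^{\otimes m}\le m$ for some $m\ge1$. Every $R$-complex
  $N$ satisfies
  \begin{equation}
    \label{eq:id}
    \id_RN=\id_S\RHom_R(S,N)=\id_R\RHom_R(S,N)\,.
  \end{equation}
  In particular, $N$ is acyclic if\/ $\RHom_R(S,N)$ is acyclic.
\end{thm}

\begin{proof}
  Adjunction and \ref{id} give ``$\ge$'' in both places, for any flat
  algebra $S$. Assume that $\id_R\RHom_R(S,N)\le n$. Let $M$ be an
  $R$-module, let $l>n$, and set $Y=\Shift^l\RHom_R(M,N)$. For all
  $i,j\ge0$ one has
  \[
    \Ext^i_R(S\otimes C^{\otimes j},Y)\cong
    \Ext_R^{i+l}(C^{\otimes j}\otimes M,\RHom_R(S,N))=0\,.
  \]
  By Lemma~\ref{lem:onto}, the module $\Ext^l_R(M,N)=\HH_0(Y)$ is a
  quotient of $\Ext_R^0(S,Y)=0$. Thus $\id_RN\le n$.
\end{proof}

It suffices to check the hypothesis on the fibers over a noetherian
ring. The reduction is a noetherian induction in the style of
\cite[sec.~2]{CI}.

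\begin{thm}
  \label{thm:fibers}
  Let $A\to R$ be a homomorphism of commutative rings with $A$
  noetherian, and let $S$ be a faithfully flat $R$-algebra. Assume
  that for every prime ideal $\p$ of $A$, with residue field
  $\kappa(\p)$, there is an $m\ge1$ with
  \[
    \pd_{R\otimes_A\kappa(\p)}
    \bigl((S/R)^{\otimes m}\otimes_A\kappa(\p)\bigr)\le m\,.
  \]
  The equalities \eqref{eq:id} then hold for every $R$-complex $N$.
\end{thm}

\begin{proof}
  Assume that $\id_R\RHom_R(S,N)\le n$. Call an $R$-module $M$
  \emph{good} if $\Ext^i_R(M,N)=0$ holds for all $i>n$. The modules
  $S\otimes M$ are good, and we must show that all modules are good.
  Extensions of good modules are good, and so are kernels of
  surjections between them.

  Let $\p$ be a prime ideal of $A$. Set $R'=R\otimes_A\kappa(\p)$,
  $S'=S\otimes R'$, and $N'=\RHom_R(R',N)$. For an $R'$-module $M$ and
  $i>n$ one has
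  \[
    \Ext^i_{R'}(M,\RHom_{R'}(S',N'))\cong\Ext^i_R(S\otimes M,N)=0\,.
  \]
  Theorem~\ref{thm:id} yields $\id_{R'}N'\le n$, so every $R'$-module
  is good.

  Suppose that some module is not good. Let $\p$ be maximal among the
  ideals of $A$ that annihilate such a module, say $M$. This ideal is
  prime: if $ab\in\p$ with $a,b\notin\p$, then $aM$ and $M/aM$ are
  good, and hence so is $M$.

  We claim that an $R/\p R$-module $L$ with $L_\p=0$ is good. Its
  cyclic subquotients are good by the maximality of $\p$. Let $I$ be a
  semi-injective resolution of $N$ and $z\colon L\to I_{-i}$ a map
  with $\partial z=0$, where $i>n$. Choose a maximal pair of a
  submodule $L'\subseteq L$ and a map $y\colon L'\to I_{1-i}$ with
  $\partial y=z|_{L'}$, and extend $y$ to $L$. The map $z-\partial y$
  factors through $L/L'$, and its restriction to any cyclic submodule
  of $L/L'$ is a boundary. Maximality forces $L'=L$, and the claim
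  follows.

  Thus the kernel and the cokernel of $M\to M_\p$ are good. So is
  $M_\p$, being a module over $R\otimes_A\kappa(\p)$. It follows that
  $M$ is good, a contradiction.
\end{proof}

For $A=\mathbb{Z}$ this theorem contains Theorem~\ref{thm:id}. For
$A=R$ the fibers are fields, so the hypothesis is void, and one
recovers \cite[cor.~3.1]{CI} for algebras.

\section{Boolean rings}

\noindent
We close with two examples. The first shows that extensions of
projective dimension one need not be descendable, and the second that
descent of injectivity can fail in projective dimension two.

\begin{ipg}
  \label{boolean}
  Set $k=\mathbb{F}_2$. For a profinite space $X$ let $\Cont(X)$ be
  the Boolean ring of continuous functions $X\to k$. Its prime ideals
  correspond to the points of $X$. All its modules are flat, so every
  commutative ring that contains it is faithfully flat over it.

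  Let $V$ be a set, $(L_v)_{v\in V}$ a family of infinite discrete
  sets, and $\Delta$ a non-empty collection of finite subsets of $V$
  that is closed under taking subsets. For a point $x$ in the product
  of the one-point compactifications $L_v\cup\{\infty\}$, set
  $\supp x=\{v\mid x_v\ne\infty\}$. Let $X$ be the closed subspace of
  points $x$ such that all finite subsets of $\supp x$ belong to
  $\Delta$, and set $R=\Cont(X)$.

  For a finite set $\sigma\subseteq V$ set
  $L_\sigma=\prod_{v\in\sigma}L_v$ and
  $U_\sigma=\{x\in X\mid\sigma\subseteq\supp x\}$. Let $I_\sigma$ be
  the ideal of functions that vanish outside $U_\sigma$, and write
  $I_v$ for $I_{\{v\}}$. For $\xi\in L_\sigma$ let $e_\xi$ be the
  characteristic function of the clopen set
  $\{x\in X\mid x|_\sigma=\xi\}$. These sets partition $U_\sigma$, so
  \[
    I_\sigma=\bigoplus_{\xi\in L_\sigma}e_\xi R
  \]
  is a projective $R$-module. It is zero if $\sigma\notin\Delta$.
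\end{ipg}

A commutative faithfully flat algebra is \emph{descendable} if one of
the classes $\eta^n$ from \ref{basics} is zero; see
\cite[def.~11.18]{BS}. The counting argument in the next proof follows
Aoki \cite[sec.~2]{Ao}.

\begin{prp}
  \label{prp:nil}
  There is an extension $R\subseteq S$ of Boolean rings with
  $\pd_RS\le1$ and $\eta^n\ne0$ for all $n\ge1$.
\end{prp}

\begin{proof}
  It suffices to find, for each $n$, an extension $R_n\subseteq S_n$
  of projective dimension at most $1$ with $\eta^n\ne0$. Indeed, let
  $R$ and $S$ be obtained by adjoining a unit to the $k$-algebras
  $\bigoplus R_n$ and $\bigoplus S_n$. Each $R_n$ is a direct factor
  of $R$, so $S/R=\bigoplus S_n/R_n$ has projective dimension at most
  $1$ over $R$, and base change to $R_n$ shows that $\eta^n\ne0$.

  Fix $n$ and apply \ref{boolean} with $V=\{0,\dots,n\}$, with
  $|L_v|=\aleph_v$, and with $\Delta$ the set of proper subsets of
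  $V$. The ring $S=\prod_vR/I_v$ has $\pd_RS\le1$, and it contains $R$
  because $\bigcap_vI_v=I_V=0$. The tensor product of the complexes
  $R\to R/I_v$ is
  \[
    E=\ 0\to R\to E^1\to\cdots\to E^n\to k\to0
    \quad\text{with}\quad
    E^q=\bigoplus_{|\tau|=q}R\big/\textstyle\sum_{v\in\tau}I_v\,.
  \]
  Each complex $R/I_v\otimes E$ is contractible, so $S\otimes E$ is
  contractible over $S$. Hence $E$ is acyclic, and so is
  $\Hom_R(E,M)$ for every $S$-module $M$. The identity on $R$
  therefore extends to a morphism from $E$ to the sequence that
  defines $\eta^n$. Thus the class $\omega\in\Ext^n_R(k,R)$ of $E$ is
  a pullback of $\eta^n$, and it is enough to show $\omega\ne0$.

  The tensor product $K$ of the complexes $I_v\to R$ has
  $K_p=\bigoplus_{|\sigma|=p}I_\sigma$, and localization at the points
  of $X$ shows that it is a projective resolution of $k$. For
  $0\le p\le n$ let $f_p\colon K_p\to E^{n-p}$ be the canonical map
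  from the summand $\sigma=\{0,\dots,p-1\}$ to the summand
  $\tau=\{p+1,\dots,n\}$, and zero on the other summands. These maps
  commute with the differentials, as the canonical map from a summand
  $\sigma$ to a summand $\tau$ is zero if $\sigma$ meets $\tau$, and
  they lift the identity on $k$. So $\omega$ is represented by $f_n$.

  Suppose that $f_n$ factors through $K_n\to K_{n-1}$. A homomorphism
  $I_\sigma\to R$ is multiplication by a continuous function on
  $U_\sigma$. Thus, for $v\ne w$ there are continuous functions
  $g_{vw}=g_{wv}$ on $U_{V\setminus\{v,w\}}$ such that on
  $U_{V\setminus\{v\}}$ the sum $\sum_{w\ne v}g_{vw}$ is $1$ for $v=n$
  and $0$ for $v<n$. For $\xi\in L_V$ let $\xi^v$ and $\xi^{vw}$ be
  the points of $X$ obtained by replacing the indicated coordinates by
  $\infty$. Given $w$ and the coordinates of $\xi$ other than $\xi_w$,
  continuity shows that
  \begin{equation}
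    \label{eq:generic}
    g_{vw}(\xi^v)=g_{vw}(\xi^{vw})\quad\text{for all } v\ne w
  \end{equation}
  fails for only finitely many values of $\xi_w$. The set
  $L_0\times\cdots\times L_{w-1}$ has fewer than $\aleph_w$ elements.
  One can therefore choose $\xi_n,\dots,\xi_0$, in this order, so that
  \eqref{eq:generic} holds for $w$ whatever the values of
  $\xi_0,\dots,\xi_{w-1}$. This gives
  \[
    1=\sum_v\sum_{w\ne v}g_{vw}(\xi^v)
    =\sum_v\sum_{w\ne v}g_{vw}(\xi^{vw})=0\,,
  \]
  as each term in the last sum occurs twice. This contradiction shows
  $\omega\ne0$.
\end{proof}

An uncountable cardinal $\kappa$ is \emph{measurable} if it carries a
non-principal ultrafilter that is $\kappa$-complete, that is, closed
under intersections of fewer than $\kappa$ sets.

\begin{thm}
  \label{thm:two}
  Assume that there are infinitely many measurable cardinals. There
  exist a faithfully flat extension $R\subseteq S$ of Boolean rings
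  with $\pd_RS=2$ and a non-injective $R$-module $N$ with
  $\Ext_R^n(S,N)=0$ for all $n\ge0$.
\end{thm}

\begin{proof}
  Let $T$ be the Cantor space of infinite binary sequences and $V$ the
  set of non-empty finite binary words. For $v\in V$ let $|v|$ be its
  length and $T_v\subseteq T$ the clopen set of sequences with prefix
  $v$. If $|w|\ge2$, then $w'$ denotes $w$ with its last letter
  deleted. Let $\Delta$ consist of the finite sets $\sigma\subseteq V$
  such that
  \begin{enumerate}
  \item[(a)] if $u,w\in\sigma$ and $u$ is a prefix of $w$, then
    $|w|\le|u|+1$; and
  \item[(b)] the sets $T_v$ with $v\in\sigma$ do not cover $T$.
  \end{enumerate}
  Let the $L_v$ be distinct measurable cardinals, and choose on each a
  non-principal $L_v$-complete ultrafilter $\mathcal{U}_v$. Let $X$
  and $R$ be as in \ref{boolean}.

  \smallskip
  \emph{The algebra.} Set $S=\Cont(Z)$, where $Z$ is the closed set
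  \[
    Z=\{(x,t)\in X\times T\mid
    \text{no prefix of $t$ belongs to }\supp x\}\,.
  \]
  By (b) and compactness of $T$, the projection $Z\to X$ is
  surjective, so $S$ contains $R$. Consider the complex of projective
  $R$-modules
  \[
    P=\ 0\to\bigoplus_{|w|\ge2}I_{\{w',w\}}\otimes_k\Cont(T_w)\to
    \bigoplus_{v\in V}I_v\otimes_k\Cont(T_v)\to
    R\otimes_k\Cont(T)\to0\,.
  \]
  The summands are ideals in $R\otimes_k\Cont(T)=\Cont(X\times T)$,
  and the differentials are given by inclusions; the summand $w$ on
  the left maps to the summands $w'$ and $w$ in the middle. Localized
  at $(x,t)$, this is the augmented chain complex of the graph whose
  vertices are the prefixes of $t$ in $\supp x$, with an edge between
  those of consecutive lengths. The graph is empty if $(x,t)\in Z$.
  Otherwise it is, by (a), a single vertex or a single edge. Hence $P$
  is a projective resolution of $S$.

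  \smallskip
  \emph{The module.} For $\tau\in\Delta$ let $F_\tau$ be the ring of
  all functions $L_\tau\to k$. For $\rho\subseteq\tau$ regard $F_\rho$
  as a subring of $F_\tau$. For $v\in\tau$ let
  $\mu_v\colon F_\tau\to F_{\tau\setminus\{v\}}\subseteq F_\tau$ take
  the limit along $\mathcal{U}_v$ in the variable indexed by $v$. The
  maps $\mu_v$ are idempotent ring homomorphisms, and they commute.
  Indeed, let $L_v<L_w$ and let $f$ be a function on $L_v\times L_w$.
  By completeness, $f(-,\zeta)=\mu_wf$ holds for all $\zeta$ in some
  set in $\mathcal{U}_w$, and so $\mu_w\mu_vf=\mu_v\mu_wf$.

  For a finite set $\sigma\subseteq V$ define
  \[
    N_\sigma=\Bigl\{(f_\tau)\in
    \prod_{\sigma\subseteq\tau\in\Delta}F_\tau\Bigm|
    \mu_vf_\tau=f_{\tau\setminus\{v\}}
    \text{ for all $\tau$ and all } v\in\tau\setminus\sigma\Bigr\}
  \]
  and set $N=N_\varnothing$. An element of $N_\sigma$ is a function on
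  the set of points in $U_\sigma$ with finite support. As the
  ultrafilters are non-principal, continuous functions on $X$ restrict
  to elements of $N$. Thus $N$ is a non-zero $R$-algebra.

  Let $\xi\in L_\sigma$. For a function that vanishes outside
  $\{x\mid x|_\sigma=\xi\}$, the conditions
  $\mu_vf_\tau=f_{\tau\setminus\{v\}}$ with $v\in\sigma$ hold
  automatically, both sides being zero. The conditions with
  $v\notin\sigma$ can be checked for one $\xi$ at a time. Hence one
  has
  \begin{equation}
    \label{eq:hom}
    \Hom_R(I_\sigma,N)\cong\prod_{\xi\in L_\sigma}e_\xi N\cong
    N_\sigma\,,
  \end{equation}
  and inclusions among the ideals $I_\sigma$ induce restriction of
  functions.

  Set $F^\circ_\rho=\{f\in F_\rho\mid\mu_vf=0
  \text{ for all }v\in\rho\}$. The commuting idempotents $\mu_v$ split
  $F_\tau$ as $\bigoplus_{\rho\subseteq\tau}F_\rho^\circ$, in analogy
  with the Hoeffding decomposition in probability. Here $\mu_v$ kills
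  the summands with $v\in\rho$ and fixes the others. A family
  $(f_\tau)$ thus belongs to $N_\sigma$ if and only if, for each
  $\rho$, the $\rho$-component of $f_\tau$ is the same for all
  $\tau\in\Delta$ that contain $\rho\cup\sigma$. This gives
  isomorphisms of vector spaces
  \begin{equation}
    \label{eq:product}
    N_\sigma\cong\prod_{\rho\,:\,\rho\cup\sigma\in\Delta}F_\rho^\circ
  \end{equation}
  under which restrictions become projections.

  \smallskip
  \emph{Vanishing of cohomology.} By \eqref{eq:hom} and
  \eqref{eq:product} there is an isomorphism of complexes of vector
  spaces
  \[
    \Hom_R(P,N)\cong\prod_{\rho\in\Delta}\Hom_k(D^\rho,F^\circ_\rho)\,,
  \]
  where
  \[
    D^\rho=\ 0\to
    \bigoplus_{w\,:\,\rho\cup\{w',w\}\in\Delta}\Cont(T_w)\to
    \bigoplus_{v\,:\,\rho\cup\{v\}\in\Delta}\Cont(T_v)\to\Cont(T)\to0
  \]
  has differentials defined as in $P$. We show that $D^\rho$ is
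  acyclic by localizing at a point $t\in T$. Let $t_n$ be the prefix
  of $t$ of length $n$, and set
  \[
    J=\{n\ge1\mid\rho\cup\{t_n\}\in\Delta\}\,.
  \]
  If $n$ and $n+1$ are in $J$, then $\rho\cup\{t_n,t_{n+1}\}$ is in
  $\Delta$, because (a) is a condition on pairs and
  $T_{t_{n+1}}\subseteq T_{t_n}$. The localization of $D^\rho$ is
  therefore the augmented chain complex of the graph on $J$ that joins
  consecutive integers. It remains to see that $J$ is a non-empty
  interval.

  If $u\in\rho$ is a prefix of $t$, then (a) holds for the pair
  $u,t_n$ exactly when $|u|-1\le n\le|u|+1$. If $u$ is not a prefix of
  $t$, then (a) fails for this pair exactly when $t_n$ is a prefix of
  $u$ and $n\le|u|-2$; these $n$ form a finite initial segment of the
  positive integers. The $n$ for which $\rho\cup\{t_n\}$ fails (b)
  also form an initial segment. So $J$ is an intersection of
  intervals. If $\rho$ contains some $t_n$, then $n\in J$. If not,
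  then the open set $T\setminus\bigcup_{u\in\rho}T_u$ contains $t$,
  and hence a second point. That point lies outside $T_{t_n}$ for
  large $n$, so all large $n$ are in $J$.

  Thus $\Ext_R^n(S,N)=0$ holds for all $n\ge0$. In particular, the
  non-zero map $R\to N$ does not extend to $S$, so $N$ is not
  injective. Finally, the resolution $P$ shows $\pd_RS\le2$, and
  Theorem~\ref{thm:main} rules out $\pd_RS\le1$.
\end{proof}

\end{document}
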